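\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CM}{CM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
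\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Reachability of rigid modules in Grassmannian cluster categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The reachability conjecture predicts that every rigid module in a Grassmannian cluster category corresponds to a cluster monomial. We prove it for all modules of rank at most five, for every Grassmannian, and also in the Grassmannian categories of infinite rank. In arbitrary rank, we prove it for all modules whose tableau has no entry three times in one row. An analogous result holds for preprojective algebras of every symmetric Kac--Moody type. The main ingredient is a theorem on $2$-Calabi--Yau categories which carries reachability across the imaginary wall of a Kronecker quiver.
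\end{abstract}

\maketitle

\section{Introduction}

The homogeneous coordinate ring $\C[\Gr(k,n)]$ is a cluster algebra \cite{Sco}, whose cluster variables of degree $1$ are the Pl\"ucker coordinates. Outside a short list of cases it has infinitely many cluster variables, and it is a basic problem to describe them without carrying out mutations.

Categorification suggests an answer. Jensen, King, and Su \cite{JKS} construct a category $\CM(B_{k,n})$ of Cohen--Macaulay modules with a cluster character to $\C[\Gr(k,n)]$, under which rank becomes degree. The cluster monomials are the characters of those rigid modules which are \emph{reachable}, that is, which can be obtained by mutation from a cluster tilting module whose summands have rank $1$. August, Cheung, Faber, Gratz, and Schroll \cite{ACFGS} treat all $n$ at once, by means of the category $\cC_k$ of generically free graded maximal Cohen--Macaulay modules over $\C[x,y]/(x^k)$. They match its modules of rank $1$ with Pl\"ucker coordinates, and the vanishing of $\Ext^1$ with compatibility.

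To extend this dictionary to higher rank, one needs to know that every rigid module is reachable. This is the \emph{reachability conjecture}, which goes back to Gei\ss, Leclerc, and Schr\"oer \cite{GLS06}; see also \cite{BIRS}. It holds for acyclic and for tubular cluster categories \cite{BMRRT,BKL}, which accounts for the Grassmannians of finite type and for $\Gr(3,9)$ and $\Gr(4,8)$. Its monoidal counterpart was recently proved in acyclic type \cite{Sak}. Up to duality, all other Grassmannians are wild, and the study of their rigid modules has concentrated on rank $2$, with partial results in rank $3$ \cite{BBG,BBGL,LY}. Our first result has no restriction on $k$ or $n$.

\begin{thma}[Theorem \ref{T:rank} and Corollary \ref{C:bijection}]
Every rigid module of rank at most $5$ in $\CM(B_{k,n})$ or in $\cC_k$ is reachable. Hence the indecomposable rigid modules of rank at most $5$ in $\CM(B_{k,n})$ are in bijection with the cluster variables of degree at most $5$ in $\C[\Gr(k,n)]$. Two such variables lie in a common cluster if and only if $\Ext^1$ vanishes between their modules.
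\end{thma}

The method also applies in unbounded rank. A module of rank $r$ determines a semistandard tableau with $k$ rows and $r$ columns (Definition \ref{D:tableau}). For the categories $\mathcal{C}_w$ of modules over a preprojective algebra, the corresponding invariant is the Lusztig datum (Section \ref{S:preprojective}).

\begin{thmb}[Theorems \ref{T:tableau} and \ref{T:preprojective}]
A rigid module in $\CM(B_{k,n})$ or in $\cC_k$ is reachable if no entry occurs more than twice in the same row of its tableau. A rigid module in $\mathcal{C}_w$, for a Weyl group element $w$ of any symmetric Kac--Moody type, is reachable if its Lusztig datum for some reduced word has all entries at most $2$.
\end{thmb}

It follows that, for fixed $k\geq 3$ and any fixed rank, the proportion of indecomposable rigid modules which give cluster variables is $1-O(n^{-2})$; see Corollary \ref{C:count}.

To prove Theorems A and B, we remove layers from a rigid module one at a time and show that reachability survives when they are put back. For a layer of multiplicity one, the modules before and after the removal have no extensions with each other. Steps of this kind were studied by Aizenbud and Lapid \cite{AL}, and Lapid and M\'inguez \cite{LM} recently used them to compare rigidity and square-irreducibility for multiplicity free multisegments. That such steps preserve reachability follows from Cao's work on Bongartz completions \cite{Cao}.

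Multiplicity two presents a new difficulty. Between the two modules there can be a projective line of non-rigid modules, at which clusters accumulate from both sides. The evident sequence of mutations then never arrives. Our main technical result gets past this obstacle.

\begin{thmc}[Theorem \ref{T:crossing}]
Let $\cT$ be an algebraic $2$-Calabi--Yau category with a cluster tilting object $T$, such that $T[1]$ is reachable from $T$. Let
\[
X'\to X\to \Delta^{c}\to X'[1]
\]
be a triangle with $c\leq 2$, $\End(\Delta)=\C$ and $\Hom(X',\Delta)=0$. If $X'$ and $\Delta$ are reachable and $X$ is rigid, then $X$ is reachable.
\end{thmc}

For $c=2$ the triangle defines a functor $D^b(\operatorname{coh}\PP)\to\cT$. The line bundles of nonnegative degree are sent to reachable objects, while $X$ is the image of $\cO(-2)[1]$. We form iterated extensions of the former in the direction supplied by Calabi--Yau duality. The process stops because $T$ has finitely many summands. It produces a reachable object $E$ having no extensions with the image of any skyscraper sheaf. After modification by $E$, the images of the shifted line bundles form an unbroken chain of reachable objects, which leads to $X$.

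We do not prove the reachability conjecture in full. It would follow, by the proof of Theorem B, from Theorem C for all $c$. The first case left open is rank $6$, where the wild Kronecker quiver with three arrows appears.

\section{Preliminaries}

\subsection{Reachable Objects}\label{S:reachable}

We work over $\C$ and write $D$ for the dual of a vector space.

\begin{setup}\label{setup}
The category $\cT$ is the stable category of a Frobenius category $\cE$. It is $\Hom$-finite, Krull--Schmidt and $2$-Calabi--Yau, and it has a basic cluster tilting object $T$ with $N$ indecomposable summands. An object is \emph{reachable} if it lies in $\add T'$ for some $T'$ obtained from $T$ by finitely many mutations. We assume that $T[1]$ is reachable.
\end{setup}

The shift commutes with mutation, so the reachable objects are closed under $[1]$ and $[-1]$. In particular, the opposite category also satisfies Setup \ref{setup}. We put $\ext(A,B)=\dim\Ext^1(A,B)$, and write $A\perp B$ if this number is zero. Both notions are symmetric in $A$ and $B$. An object $A$ is \emph{rigid} if $A\perp A$.

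A rigid object has at most $N$ non-isomorphic indecomposable summands, with equality precisely when it is cluster tilting \cite{DK,ZZ}. Two basic cluster tilting objects with $N-1$ summands in common are isomorphic or related by one mutation \cite{IY}.

The next two lemmas are known, and we include their proofs in the form we need. The first is a version of Mukai's lemma \cite{Muk}.

\begin{lemma}\label{L:Mukai}
Let $A\xrightarrow{i}B\xrightarrow{p}C\xrightarrow{\partial}A[1]$ be a triangle with $\Hom(A,C)=0$. If $B$ is rigid, then so are $A$ and $C$.
\end{lemma}

\begin{proof}
Let $f\colon C\to C[1]$. Since $\Hom(C,A[2])\cong D\Hom(A,C)=0$, we have $f=p[1]g$ for some $g\colon C\to B[1]$. Now $gp=0$, so $g=h\partial$ for some $h\colon A[1]\to B[1]$. Finally $p[1]h\in\Hom(A[1],C[1])=0$, and so $f=0$. The argument for $A$ is dual.
\end{proof}

For the two assertions of the second lemma, compare \cite[Lemma 8.1]{AL} and \cite[Section 4.2]{Cao} respectively.

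\begin{lemma}\label{L:middle}
Let $A\xrightarrow{i}B\xrightarrow{p}C\to A[1]$ be a triangle with $A$ and $C$ rigid, and suppose that $B\perp A$ or $B\perp C$. Then $B$ is rigid. If $A$ and $C$ are reachable, then so is $B$.
\end{lemma}

\begin{proof}
By duality we may assume $B\perp C$. Any $g\colon B\to B[1]$ satisfies $p[1]g=0$, so $g=i[1]h$ with $h\colon B\to A[1]$. Since $hi=0$, we have $h=h'p$. Then $i[1]h'\in\Ext^1(C,B)=0$, so $g=0$. Thus $B$ is rigid.

For any object $Z$, complete a right $\add C$-approximation $C_Z\to Z[1]$ to a triangle
\[
Z\to Z^C\to C_Z\to Z[1].
\]
Then $Z^C\perp C$. Up to summands in $\add C$, the object $Z^C$ is independent of choices and additive in $Z$. The condition $B\perp C$ says that $B$ is a choice of $A^C$.

Let $T'=T'_1\oplus\dots\oplus T'_N$ be a basic cluster tilting object. By the first paragraph, $C\oplus (T')^C$ is rigid. Recall that the index of $Z$ with respect to $T'$ is $\ind Z=[T^0]-[T^1]\in K_0(\add T')$, where $T^1\to T^0\to Z\to T^1[1]$ is a triangle with $T^0,T^1\in\add T'$. Every morphism from $\add T'$ to $C_{T'_s}$ lifts to $(T'_s)^C$, so the octahedral axiom gives
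\[
\ind\,(T'_s)^C=[T'_s]+\ind C_{T'_s}.
\]
For $J\subseteq\{1,\dots,N\}$, the indices of the indecomposable summands of $C\oplus\bigoplus_{s\in J}(T'_s)^C$ therefore span a group of rank at least $|J|$. So there are at least $|J|$ non-isomorphic such summands.

Taking $|J|=N$ shows that the basic object $\Theta(T')$ underlying $C\oplus(T')^C$ is cluster tilting. Taking $|J|=N-1$ shows that one mutation of $T'$ changes $\Theta(T')$ by at most one mutation. If $C\in\add T'$, then $\Theta(T')=T'$. As $C$ is reachable, it follows that $\Theta(T')$ is reachable for every reachable $T'$. Choosing $T'$ with $A\in\add T'$ gives $B\in\add\Theta(T')$.
\end{proof}

Applying the lemma to a split triangle shows that a rigid direct sum of reachable objects is reachable. We will also use the following consequence of the long exact sequences.

\begin{lemma}\label{L:one}
Let $A\to B\to C\to A[1]$ be a non-split triangle with $\ext(C,A)=1$. If $A$ is rigid, then $B\perp A$. If $C$ is rigid, then $B\perp C$.
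\end{lemma}

\begin{proof}
The connecting maps $\End(A)\to\Ext^1(C,A)$ and $\End(C)\to\Ext^1(C,A)$ are onto. Hence $\Ext^1(B,A)$ embeds in $\Ext^1(A,A)$, and $\Ext^1(C,B)$ embeds in $\Ext^1(C,C)$.
\end{proof}

\subsection{Grassmannian Cluster Categories of Finite Rank}\label{S:finite}

Let $2\leq k\leq n-2$. The algebra $B=B_{k,n}$ is the completed path algebra of the quiver with vertices $\Z/n\Z$ and arrows $y\colon i-1\to i$ and $x\colon i\to i-1$, modulo the relations $xy=yx$ and $x^k=y^{n-k}$. The element $t=xy$ is central, and $\CM(B)$ consists of the finitely generated $B$-modules which are free over $\C[[t]]$.

Inverting $t$ and identifying spaces along $y$, we view a module $M\in\CM(B)$ of rank $r$ as a chain $(\La_i)_{i\in\Z}$ of $\C[[t]]$-lattices in $\C((t))^r$ with
\[
t\La_i\subseteq\La_{i-1}\subseteq\La_i\qquad\text{and}\qquad\La_{i+n}=t^{-k}\La_i.
\]
Here $y$ acts by inclusion and $x$ by multiplication by $t$. A module of rank $1$ is determined by the $k$-subset $\{1\leq i\leq n\mid\La_i\neq\La_{i-1}\}$. We use the following facts.

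\begin{enumerate}
\item The algebra $B$ is Iwanaga--Gorenstein, the category $\CM(B)$ is Frobenius, and its indecomposable projectives have rank $1$ \cite{JKS}. Its stable category $\cT$ is the singularity category of $B$ \cite{Buc}. Thus short exact sequences of finitely generated $B$-modules give triangles in $\cT$.
\item The category $\cT$ is $2$-Calabi--Yau, and maximal noncrossing collections of $k$-subsets give cluster tilting objects \cite{JKS}. These are all related by mutation \cite{OPS}. We let $T$ be one of them, so that every module of rank $1$ is reachable.
\item The object $T[1]$ is reachable. Indeed, by \cite{JKS} the category $\cT$ and this mutation class are a special case of those in Section \ref{S:preprojective}, to which \cite[Section 13]{GLS11} applies. Hence Setup \ref{setup} holds.
\item The cluster character is a bijection from the reachable modules in $\CM(B)$ to the cluster monomials of $\C[\Gr(k,n)]$, taking rank to degree. Indecomposable modules correspond to cluster variables, including the frozen ones, and basic cluster tilting modules correspond to clusters \cite[Section 9]{JKS}.
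\end{enumerate}

\subsection{Grassmannian Categories of Infinite Rank}\label{S:infinite}

Grade $\C[x,y]/(x^k)$ by $\deg x=1$ and $\deg y=-1$. Following \cite{ACFGS}, a graded module $M$ is \emph{generically free of rank $r$} if its localisation $M_y$ is graded free of rank $r$. We write $\cC_k$ for the exact category of generically free graded maximal Cohen--Macaulay modules.

Since $y$ acts injectively on $M\in\cC_k$, the module is determined by the space $V=(M_y)_0$, the operator $t=xy$, and the subspaces $V_i=y^{-i}M_{-i}$. This identifies the objects of rank $r$ with free $\C[t]/(t^k)$-modules $V$ of rank $r$, equipped with a filtration such that
\[
tV_i\subseteq V_{i-1}\subseteq V_i,\qquad V_i=0\text{ for }i\ll0,\qquad V_i=V\text{ for }i\gg0.
\]
The \emph{support} of $M$ is $\{i\mid V_i\neq V_{i-1}\}$. In rank $1$ it is, up to sign, the $k$-subset attached to $M$ in \cite{ACFGS}. The modules supported in a finite set $S\subset\Z$ form an extension closed subcategory $\cC_k(S)$. As an exact category, it depends only on $|S|$.

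\begin{proposition}\label{P:window}
The functor $\CM(B_{k,n})\to\cC_k(\{1,\dots,n\})$ given by $V_i=\La_i/\La_0$ for $0\leq i\leq n$ is bijective on isomorphism classes. It preserves rank and indecomposability, and induces isomorphisms on $\Ext^1$.
\end{proposition}

\begin{proof}
The functor is exact and preserves rank. It is dense, since we may write $V=\La_n/t^k\La_n$ and let $\La_i$ be the preimage of $V_i$. It is full, since any lift of a morphism to the free modules $\La_n$ respects these preimages. By Nakayama's lemma, a lift of an isomorphism is an isomorphism, and a lift of a surjection is a surjection. This proves the claims on objects.

Lifting the surjection in a short exact sequence and taking its kernel shows that the map on $\Ext^1$ is onto. If a sequence with surjection $p$ splits after applying the functor, lift the section to a morphism $s$. Then $ps$ is invertible, so the original sequence splits.
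\end{proof}

After a shift of grading, the proposition applies to any interval of length $n\geq k+2$. We call $M\in\cC_k$ \emph{reachable} if, for every such interval containing its support, the corresponding $B_{k,n}$-module is reachable.

\begin{definition}\label{D:tableau}
Let $M\in\cC_k$ have rank $r$, and put $W_a=\ker t^a\subseteq V$. The \emph{tableau} of $M$ has $k$ weakly increasing rows of length $r$. The number of entries at most $j$ in row $a$ is
\[
\dim\big((V_j\cap W_a)+W_{a-1}\big)/W_{a-1}.
\]
The tableau of a module in $\CM(B_{k,n})$ is that of its image in $\cC_k$.
\end{definition}

The columns increase strictly, because $tV_j\subseteq V_{j-1}$. The entry $j$ occurs $\dim V_j/V_{j-1}$ times in total.

\section{Crossing a Kronecker Wall}\label{S:crossing}

Throughout this section $\cT$ is as in Setup \ref{setup}. Our goal is the following result.

\begin{theorem}\label{T:crossing}
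Let $X'$ and $\Delta$ be reachable, with $\dim\End(\Delta)\leq1$, and let $X$ be rigid. Suppose that one of the following holds for some $c\leq2$.
\begin{enumerate}
\item There is a triangle $X'\to X\to\Delta^c\to X'[1]$, and $\Hom(X',\Delta)=0$.
\item There is a triangle $\Delta^c\to X\to X'\to\Delta^c[1]$, and $\Hom(\Delta,X')=0$.
\end{enumerate}
Then $X$ is reachable.
\end{theorem}

The two cases are dual, so we treat the first. There is nothing to prove if $\Delta^c=0$. If $c=1$, then $\Hom(X,\Delta)$ is spanned by the given morphism. So $\End(X)\to\Hom(X,\Delta)$ is onto, whence $X\perp X'$, and Lemma \ref{L:middle} applies.

From now on $c=2$ and $\End(\Delta)=\C$. Put $Y=\Delta[-1]$. Then $Y\oplus X'$ is rigid, and we have a triangle
\begin{equation}\label{E:triangle}
Y^2\xrightarrow{f=(f_1,f_2)}X'\xrightarrow{\iota}X\xrightarrow{\pi}Y^2[1].
\end{equation}
In Section \ref{S:functor} we use $f$ to compare $\cT$ with the derived category of $\PP$. In Section \ref{S:tower} we construct the auxiliary object $E$, and in Section \ref{S:proof} we use it to reach $X$.

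\subsection{Comparison with the Projective Line}\label{S:functor}

Let $\cH\subset D^b(\operatorname{coh}\PP)$ be the heart defined by the tilting bundle $\cO(-1)\oplus\cO$. It is the category of finite dimensional modules over the Kronecker algebra, so it is hereditary. Its indecomposable objects are the line bundles $\cO(j)$ with $j\geq-1$, the indecomposable torsion sheaves, and the objects
\[
I_l=\cO(-l-2)[1],\qquad l\geq0.
\]
The indecomposable projectives are $\cO(-1)$ and $\cO$, and the indecomposable injectives are $I_0$ and $I_1$. The Auslander--Reiten translation satisfies $\tau\cO(j)=\cO(j-2)$ for $j\geq1$. Torsion sheaves and the objects $I_l$ have no nonzero morphisms to line bundles.

Write $\cO_w$ for the skyscraper sheaf at $w\in\PP$. For $G\in\cH$, let $\rho(G)$ be the number of line bundles among the indecomposable summands of $G$, counted with multiplicity. Then $\rho(G)=\dim\Ext^1(\cO_w,G)$ for all but finitely many $w$. Consequently, $\rho(G)\leq\rho(G')+\rho(G'')$ for every exact sequence $G'\to G\to G''\to0$.

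Choosing representatives of $f_1$ and $f_2$ in $\cE$ gives a linear functor from the projectives of $\cH$ to $\cE$. Extend it to bounded complexes, and compose with the canonical functor $D^b(\cE)\to\cT$ of \cite{KV}. The result is a triangle functor
\[
F\colon D^b(\operatorname{coh}\PP)\to\cT,\qquad F\cO(-1)=Y,\quad F\cO=X',
\]
which sends the two coordinates of $\PP$ to $f_1$ and $f_2$. We put
\[
X_j=F\cO(j)\quad(j\geq-1),\qquad U_w=F\cO_w,\qquad Z_l=FI_l\quad(l\geq0).
\]
The sequence $0\to\cO(-2)\to\cO(-1)^2\to\cO\to0$ shows that $Z_0\cong X$.

In the other direction, define a cohomological functor $K\colon\cT\to\cH$ by
\[
\Hom_\cH(P,KM)=\Hom_\cT(FP,M)\qquad\text{for projective }P\in\cH.
\]
Thus $KM$ is the Kronecker module $\Hom(X',M)\rightrightarrows\Hom(Y,M)$. As $Y\oplus X'$ is rigid, $K(FP[1])=0$ for projective $P$. Applying $\Hom(F-,M)$ to the triangle given by a projective resolution of $G\in\cH$ yields an exact sequence
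\begin{equation}\label{E:ses}
0\to\Ext^1_\cH(G,KM)\to\Ext^1_\cT(FG,M)\to\Hom_\cH(G,K(M[1]))\to0.
\end{equation}

The rigidity of $X$ enters only through the next lemma.

\begin{lemma}\label{L:comparison}
Let $G,G'\in\cH$.
\begin{enumerate}
\item The cokernel of the natural map $G\to KFG$ is injective.
\item The object $K(FG[1])$ embeds in $\tau G$.
\item We have $\ext(FG',FG)\leq\dim\Ext^1_\cH(G',G)+\dim\Ext^1_\cH(G,G')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A Kronecker module $Q_0\rightrightarrows Q_1$ is injective if and only if the combined map $Q_0\to Q_1^2$ is onto. For $G=\cO(-1)$ the cokernel has $Q_1=\End(Y)/\C=0$.

For $G=\cO$, take $g\colon Y^2\to X'$. Since $X$ is rigid, $(\iota g)[1]\pi=0$ in the notation of \eqref{E:triangle}. Hence $\iota g=uf$ for some $u\colon X'\to X$. As $\Hom(X',\Delta)=0$, we have $u=\iota\varphi$ with $\varphi\in\End(X')$. Then $\iota(g-\varphi f)=0$, so $g=\varphi f+f\psi$ for a scalar matrix $\psi\in\End(Y^2)$. This says that the map
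\[
\End(X')\to\big(\Hom(Y,X')/\langle f_1,f_2\rangle\big)^2,\qquad\varphi\mapsto(\varphi f_1,\varphi f_2),
\]
is onto, as required.

A general $G$ has a projective resolution $0\to P^1\to P^0\to G\to0$. The map $KFP^0\to KFG$ is onto, because $K(FP^1[1])=0$. So the cokernel for $G$ is a quotient of the cokernel for $P^0$, and quotients of injectives in $\cH$ are injective.

(2) By (1) and the right exactness of $\Ext^1_\cH$, the map
\begin{equation}\label{E:onto}
\Ext^1_\cH(G',G)\to\Ext^1_\cH(G',KFG)
\end{equation}
is onto for all $G,G'$. For projective $P$, combining this with \eqref{E:ses} gives maps
\begin{align*}
\Hom_\cH(P,K(FG[1]))&\cong D\Ext^1_\cT(FG,FP)\cong D\Ext^1_\cH(G,KFP)\\
&\hookrightarrow D\Ext^1_\cH(G,P)\cong\Hom_\cH(P,\tau G).
\end{align*}
They are natural in $P$, so they define the required embedding.

(3) Take \eqref{E:ses} for $G'$ and $M=FG$. Its left term is bounded by \eqref{E:onto}. By (2), its right term embeds in $\Hom_\cH(G',\tau G)\cong D\Ext^1_\cH(G,G')$.
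\end{proof}

\begin{corollary}\label{C:basic}
The following hold.
\begin{enumerate}
\item The objects $X_j\oplus X_{j+1}$ for $j\geq-1$, and $Z_l\oplus Z_{l+1}$ for $l\geq0$, are rigid.
\item We have $U_v\perp U_w$ for $v\neq w$. For all $w$ and $j$, we have $\ext(U_w,X_j)\leq1$ and $\rho(KX_j)\leq1$.
\item Every $X_j$ is reachable.
\item If $Z_l$ is reachable for all large $l$, then $X$ is reachable.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Lemma \ref{L:comparison}. The sequences $0\to\cO(m-1)\to\cO(m)^2\to\cO(m+1)\to0$ give triangles
\[
X_j^2\to X_{j+1}\to X_{j-1}[1]\to\qquad\text{and}\qquad Z_l^2\to Z_{l-1}\to Z_{l+1}[1]\to
\]
for $j\geq0$ and $l\geq1$. By (1), Lemma \ref{L:middle} applies to both. Part (3) follows by ascending induction from $X_{-1}=Y$ and $X_0=X'$, and part (4) by descending induction to $Z_0=X$.
\end{proof}

\subsection{A Terminating Tower of Extensions}\label{S:tower}

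\begin{proposition}\label{P:tower}
For every $j\geq1$ there is a reachable object $R_j$ with the following properties.
\begin{enumerate}
\item We have $R_j\perp X_i$ for all $i\geq j$.
\item There is a triangle $A\to R_j\to X_j\to A[1]$, where $A$ is an iterated extension of at most $N$ objects $X_i$ with $i\geq j$.
\item For some $i\geq j$ there is a triangle $X_i\to R_j\to H\to X_i[1]$, where $\ext(H,U_w)\leq1$ for all but finitely many $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $j$. Call an object $H$ \emph{admissible} if it is reachable, $\rho(KH)\leq1$, and $K(H[1])$ embeds in $\cO(j-2)$. By Lemma \ref{L:comparison} and Corollary \ref{C:basic}, the object $X_j$ is admissible.

Let $H$ be admissible. For $M=H$, the right term of \eqref{E:ses} vanishes when $G=\cO_w$, and when $G=\cO(i)$ with $i\geq j$. In particular,
\begin{equation}\label{E:generic}
\ext(H,U_w)\leq1\quad\text{for all but finitely many }w.
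\end{equation}
If $\rho(KH)=1$, write the line bundle summand of $KH$ as $\cO(q-2)$, and put $q(H)=q$. Otherwise put $q(H)=\infty$. Then \eqref{E:ses} gives
\begin{equation}\label{E:linear}
\ext(X_i,H)=\max\{i-q(H)+1,\,0\}\qquad\text{for }i\geq j.
\end{equation}

Suppose that $j<q=q(H)<\infty$. Then $\ext(H,X_q)=1$, so there is a non-split triangle
\begin{equation}\label{E:step}
X_q\to H'\to H\xrightarrow{\xi}X_q[1].
\end{equation}
We claim that $H'$ is admissible and that $q(H')>q$. By Lemmas \ref{L:one} and \ref{L:middle}, we have $H'\perp X_q$ and $H'$ is reachable.

Next we show that $K\xi\neq0$. Take $0\neq\zeta\colon X_q\to H[1]$. The Calabi--Yau pairing is perfect, so $\xi[1]\zeta\neq0$. The class $\zeta$ lies in the left term of \eqref{E:ses}, so it factors through $FP[1]$ for some projective $P$. Hence $\xi g\neq0$ for some $g\colon FP\to H$, which means that $K\xi\neq0$.

By Lemma \ref{L:comparison}(2), we now have a nonzero composite
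\[
KH\xrightarrow{K\xi}K(X_q[1])\hookrightarrow\cO(q-2).
\]
It vanishes on all indecomposable summands of $KH$ other than $\cO(q-2)$, so it is an isomorphism on that summand. Therefore $K\xi$ is onto and $\rho(\ker K\xi)=0$. Applying $K$ to \eqref{E:step} yields exact sequences
\[
KX_q\to KH'\to\ker K\xi\to0\qquad\text{and}\qquad 0\to K(H'[1])\to K(H[1]).
\]
These show that $H'$ is admissible. Since $H'\perp X_q$, equation \eqref{E:linear} gives $q(H')>q$. This proves the claim.

Start with $H_0=X_j$, for which $q(H_0)>j$ by rigidity. Put $q_s=q(H_s)$, and define $H_{s+1}=H_s'$ as long as $q_s<\infty$. Then $j<q_0<q_1<\cdots$, and $H_s$ is an iterated extension of $X_j,X_{q_0},\dots,X_{q_{s-1}}$. By \eqref{E:linear}, each $H_s$ is orthogonal to all these objects, and hence to $H_0,\dots,H_s$. So any finite direct sum of the $H_s$ is rigid.

If $q_s<\infty$, then $H_s$ has an indecomposable summand which is not orthogonal to $X_{q_s}$. It cannot be a summand of any later $H_{s'}$, since $H_{s'}\perp X_{q_s}$. A rigid object has at most $N$ non-isomorphic indecomposable summands, so $q_d=\infty$ for some $d\leq N$.

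Set $R_j=H_d$. Property (1) is \eqref{E:linear}. Property (2) comes from the composite $H_d\to\dots\to H_0$. For (3), use the last triangle \eqref{E:step} together with \eqref{E:generic} if $d>0$, and take $i=j$ and $H=0$ if $d=0$.
\end{proof}

The objects $R_j$ may still have extensions with finitely many of the $U_w$. Because the bound in (2) is independent of $j$, we can discard the summands responsible for these.

\begin{proposition}\label{P:E}
There are a reachable object $E$, an integer $i\geq1$ and a cofinite subset $\Omega\subseteq\PP$ with the following properties.
\begin{enumerate}
\item We have $E\perp U_v$ for every $v\in\PP$.
\item We have $E\perp Z_l$ for all large $l$.
\item For $w\in\Omega$, the morphisms factoring through $\add E$ form a subspace of codimension at most $1$ in $\Hom(X_i,U_w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Parts (1) and (2) of Proposition \ref{P:tower} give $R_j\perp R_{j'}$ for $j\leq j'$. So only finitely many indecomposable objects occur as summands of the $R_j$, and their direct sum $R$ is reachable. Choose $m$ with $R\in\add(R_1\oplus\dots\oplus R_m)$. Then $R\perp X_j$ for all $j\geq m$.

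Let $E_w\to U_w$ be the minimal right $\add R$-approximation. Define $E$ to be the sum of those indecomposable summands of $R$ which occur in $E_w$ for infinitely many $w$. Then $E$ is reachable, and $E_w\in\add E$ for all but finitely many $w$.

(1) Let $S\subset\PP$ be finite, and put $j=m+|S|$. There is a triangle
\[
X_m\to X_j\to\bigoplus_{w\in S}U_w\to X_m[1].
\]
Since $R\perp X_m$, every morphism from $R$ to the third term lifts to $X_j$. It lifts further to $R_j$, because $R\perp A$ in Proposition \ref{P:tower}(2). Thus $R_j\to\bigoplus_{w\in S}U_w$ is a right $\add R$-approximation, and so $\bigoplus_{w\in S}E_w$ is a summand of $R_j$.

Given an indecomposable summand $L$ of $E$, choose $S$ so that $L$ occurs in $E_w$ for each $w\in S$. For every $v\in\PP$, Corollary \ref{C:basic}(2) and Proposition \ref{P:tower}(2) then give
\[
|S|\cdot\ext(L,U_v)\leq\ext(R_j,U_v)\leq N+1.
\]
As $S$ can be arbitrarily large, $L\perp U_v$.

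(2) By (1) and \eqref{E:ses}, we have $\Ext^1(\cO_v,KE)=0=\Hom(\cO_v,K(E[1]))$ for every $v$. Hence $KE$ is a sum of objects $I_p$, and $K(E[1])$ is a sum of line bundles. Now $\Ext^1(I_l,I_p)=H^1(\cO(l-p))$ vanishes for large $l$, and $I_l$ has no nonzero morphisms to line bundles. The claim follows from \eqref{E:ses}.

(3) Take the triangle $X_i\to R_m\to H\to X_i[1]$ of Proposition \ref{P:tower}(3). It gives an exact sequence
\[
\Hom(R_m,U_w)\to\Hom(X_i,U_w)\to\Ext^1(H,U_w),
\]
and every morphism $R_m\to U_w$ factors through $E_w$. So we may take for $\Omega$ the set of $w$ with $\ext(H,U_w)\leq1$ and $E_w\in\add E$.
\end{proof}

\subsection{Reaching the Other Side}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{T:crossing}]
Take $E$, $i$ and $\Omega$ as in Proposition \ref{P:E}. Let $X_i\to E'$ be a left $\add E$-approximation. For each $w$, let $X_i\to U_w$ be the image under $F$ of a surjection $\cO(i)\to\cO_w$. Represent these morphisms in $\cE$, and fix an inflation $X_i\to J$ with $J$ injective. For a finite set $S\subset\Omega$, define
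\[
C_S=\operatorname{coker}\Big(X_i\to J\oplus E'\oplus\bigoplus_{w\in S}U_w\Big).
\]
The cone of $X_i\to\bigoplus_{w\in S}U_w$ is $G_{|S|}$, where $G_s=F\cO(i-s)[1]$. Explicitly, $G_s=X_{i-s}[1]$ for $s\leq i+1$, and $G_s=Z_{s-i-2}$ for $s\geq i+2$. In particular, each $G_s$ is rigid.

For distinct $v,w\in S$, the projections between the direct sums induce conflations in $\cE$, and hence triangles
\begin{gather}
E'\to C_S\to G_{|S|}\to E'[1],\label{E:t1}\\
U_w\to C_S\to C_{S\setminus\{w\}}\to U_w[1],\label{E:t2}\\
C_{S\setminus\{v,w\}}[-1]\to C_S\to C_{S\setminus\{v\}}\oplus C_{S\setminus\{w\}}\to C_{S\setminus\{v,w\}}.\label{E:t3}
\end{gather}
The last one expresses $C_S$ as the fibre product of $C_{S\setminus\{v\}}$ and $C_{S\setminus\{w\}}$ over $C_{S\setminus\{v,w\}}$.

\emph{Step 1: $C_S\oplus C_{S'}$ is rigid whenever $|S|=|S'|$.} Every morphism $X_i\to E$ factors through $E'$, and $E$ is orthogonal to $E'$ and to every $U_w$. Applying $\Hom(-,E)$ to the triangle defining $C_S$ therefore gives $C_S\perp E$. Now apply Lemma \ref{L:middle} to the direct sum of the triangles \eqref{E:t1} for $S$ and $S'$.

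\emph{Step 2: $C_S\perp C_{S\setminus\{w\}}$ for $w\in S$.} Since $E'\perp U_w$, the space $\Ext^1(C_\emptyset,U_w)$ is the cokernel of $\Hom(E',U_w)\to\Hom(X_i,U_w)$. By Proposition \ref{P:E}(3), it has dimension at most $1$. The triangles \eqref{E:t2} build $C_{S\setminus\{w\}}$ from $C_\emptyset$ and objects $U_v$ with $v\neq w$, and the latter are orthogonal to $U_w$. Hence $\ext(C_{S\setminus\{w\}},U_w)\leq1$. If \eqref{E:t2} does not split, the claim follows from Lemma \ref{L:one} and Step 1. If it splits, then $C_{S\setminus\{w\}}$ is a summand of the rigid object $C_S$.

\emph{Step 3: every $C_S$ is reachable.} We use induction on $|S|$. For $|S|\leq1$ the object $G_{|S|}=X_{i-|S|}[1]$ is reachable, and Lemma \ref{L:middle} applies to \eqref{E:t1}. For $|S|\geq2$, consider \eqref{E:t3}. Its first term is reachable by induction. Its third term is a sum of two reachable objects and is rigid by Step 1, so it is reachable. By Step 2 it is orthogonal to $C_S$. Thus $C_S$ is reachable by Lemma \ref{L:middle}.

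Finally, let $l$ be large and take $|S|=l+i+2$. Then $G_{|S|}=Z_l$ is orthogonal to $E$, by Proposition \ref{P:E}(2). So \eqref{E:t1} splits, and $Z_l$ is a summand of the reachable object $C_S$. Corollary \ref{C:basic}(4) completes the proof.
\end{proof}

\section{Reachability}

We now apply Theorem \ref{T:crossing}. Until Section \ref{S:preprojective}, the category $\cT$ is the stable category of $\CM(B)$, where $B=B_{k,n}$. By Proposition \ref{P:window}, it suffices to prove our results there.

\subsection{Enlarging a Chain of Lattices}

For $1\leq a<j\leq n$, let $L=L_{a,j}$ be the $B$-module generated by one element at the vertex $a$, subject to being annihilated by $x$ and $y^{j-a}$. It is one dimensional at the vertices $a,\dots,j-1$ and zero elsewhere. Its projective cover gives an exact sequence
\begin{equation}\label{E:syzygy}
0\to\Delta\to P\to L\to0,
\end{equation}
in which $\Delta=\Delta_{a,j}$ lies in $\CM(B)$ and has rank $1$. Thus $\Delta$ is reachable, and $L\cong\Delta[1]$ in $\cT$.

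\begin{lemma}\label{L:hom}
For $M=(\La_i)\in\CM(B)$, the space $\Hom_\cT(\Delta,M)$ is a quotient of $(\La_j\cap t^{-1}\La_{a-1})/\La_a$. In particular, $\dim\End_\cT(\Delta)\leq1$.
\end{lemma}

\begin{proof}
By \eqref{E:syzygy}, the space $\Hom_\cT(\Delta,M)$ is a quotient of $\Ext^1_B(L,M)$. The central element $t$ annihilates $L$ and is invertible on $M[t^{-1}]$, so $\Ext^*_B(L,M[t^{-1}])=0$. Hence
\[
\Ext^1_B(L,M)\cong\Hom_B(L,M[t^{-1}]/M)\cong(\La_j\cap t^{-1}\La_{a-1})/\La_a.
\]
This is a subquotient of $t^{-1}\La_{a-1}/\La_{a-1}$, whose dimension is the rank of $M$.
\end{proof}

Let $M=(\La_i)$, and suppose that
\begin{equation}\label{E:first}
\La_{j-1}\cap t^{-1}\La_{a-1}=\La_a.
\end{equation}
This is automatic for $j=a+1$. Put $\Gamma=\La_j\cap t^{-1}\La_{a-1}$ and $c=\dim\Gamma/\La_a$. Define $M'$ by replacing $\La_i$ with $\La_i+\Gamma$ for $a\leq i<j$, and extending periodically. Since $\Gamma\subseteq\La_j$ and $t\Gamma\subseteq\La_{a-1}$, this is a module in $\CM(B)$ of the same rank. We call it the \emph{$(a,j)$-enlargement} of $M$, and we call $c$ its \emph{multiplicity}.

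\begin{proposition}\label{P:enlarge}
If $M$ is rigid, then so is $M'$. If in addition $c\leq2$ and $M'$ is reachable, then $M$ is reachable.
\end{proposition}

\begin{proof}
By \eqref{E:first}, we have $(\La_i+\Gamma)/\La_i\cong\Gamma/\La_a$ for $a\leq i<j$. Moreover $x$ acts as zero on $M'/M$. So $M'/M\cong L^c$, and there is a triangle $\Delta^c\to M\to M'\to\Delta^c[1]$. The lattices of $M'$ at $a-1$, $a$ and $j$ are $\La_{a-1}$, $\Gamma$ and $\La_j$. Hence $\Hom_\cT(\Delta,M')=0$ by Lemma \ref{L:hom}. Now apply Lemma \ref{L:Mukai} and Theorem \ref{T:crossing}(2).
\end{proof}

An enlargement fixes $\La_0$ and $\La_n$. If its multiplicity is positive, it lowers the nonnegative integer
\[
d(M)=\sum_{i=1}^{n-1}\dim\La_n/\La_i.
\]

\begin{lemma}\label{L:exists}
Either $M$ is a direct sum of copies of one module of rank $1$, or the following hold.
\begin{enumerate}
\item There is an $(a,j)$-enlargement of positive multiplicity, with $a\leq k$, whose multiplicity is the number of entries $j$ in row $a$ of the tableau. Its only effect on the tableau is to replace these entries by $a$.
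\item For some $1\leq b<n$, the $(b,b+1)$-enlargement has positive multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\leq a\leq k$ we have $\La_a\subseteq t^{-a}\La_0$, and $t^{-a}\La_0/\La_0$ is the space $W_a$ of Definition \ref{D:tableau}. If equality holds for all these $a$, then $\La_i=t^{-\min(i,k)}\La_0$ for $0\leq i\leq n$, which is the first alternative.

Otherwise, choose $a$ minimal with $\La_a\neq t^{-a}\La_0$. Then $t^{-1}\La_{a-1}=t^{-a}\La_0\subseteq\La_n$. Choose $j>a$ minimal with $\La_j\cap t^{-a}\La_0\neq\La_a$. Then $j\leq n$, condition \eqref{E:first} holds, and
\[
c=\dim\,(V_j\cap W_a)/(V_{j-1}\cap W_a)>0.
\]
As $W_{a-1}=V_{a-1}\subseteq V_{j-1}$, this is the number of entries $j$ in row $a$. The enlargement adds the subspace $V_j\cap W_a$ of $W_a$ to $V_a,\dots,V_{j-1}$, all of which already contain $W_{a-1}$. So it changes only row $a$, in the way stated.

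For (2), choose $v\in\Gamma\setminus\La_{j-1}$. Then $v\in\La_j$ and $tv\in\La_{a-1}\subseteq\La_{j-2}$, so we may take $b=j-1$.
\end{proof}

\subsection{Modules of Arbitrary Rank}

\begin{theorem}\label{T:tableau}
Let $M$ be a rigid module in $\CM(B_{k,n})$ or in $\cC_k$. If no entry occurs more than twice in the same row of its tableau, then $M$ is reachable.
\end{theorem}

\begin{proof}
We prove this for $M\in\CM(B)$ under a weaker assumption: for each $a$, every entry $j>a$ occurs at most twice in row $a$. We use induction on $d(M)$. In the first alternative of Lemma \ref{L:exists}, the module is reachable. Otherwise, let $M'$ be the enlargement from part (1) of that lemma. Its multiplicity is $1$ or $2$, and its tableau again satisfies the assumption. By Proposition \ref{P:enlarge} it is rigid, so it is reachable by induction. The same proposition shows that $M$ is reachable.
\end{proof}

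\subsection{Modules of Rank at Most Five}

\begin{theorem}\label{T:rank}
Every rigid module of rank at most $5$ in $\CM(B_{k,n})$ or in $\cC_k$ is reachable.
\end{theorem}

\begin{proof}
We use induction on $d(M)$ for $M\in\CM(B)$. By Lemma \ref{L:exists}, we may assume that some $(b,b+1)$-enlargement has multiplicity $c>0$. Put
\[
\La^-=\La_{b-1}+t\La_{b+1}\qquad\text{and}\qquad\La^+=\La_{b+1}\cap t^{-1}\La_{b-1},
\]
so that $\La^-\subseteq\La_b\subseteq\La^+$. Let $M^\pm$ be obtained from $M$ by replacing $\La_b$ with $\La^\pm$. Then $M^+$ is the enlargement, so it is reachable by Proposition \ref{P:enlarge} and induction. If $c\leq2$, the same proposition finishes the proof.

Suppose that $c\geq3$, and put $e=\dim\La_b/\La^-$. Since $t\La^+\subseteq\La^-$, we have
\[
c+e=\dim\La^+/\La^-\leq\dim\La^+/t\La^+\leq5,
\]
and so $e\leq2$. The module $L=L_{b,b+1}$ is simple, with $M^+/M^-\cong L^{c+e}$ and $M/M^-\cong L^e$. For $\Delta=\Delta_{b,b+1}$ we obtain triangles
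\[
\Delta^{c+e}\to M^-\to M^+\to\qquad\text{and}\qquad M^-\to M\to\Delta[1]^e\to.
\]
By the definition of $\La^-$, we have $\Hom_B(M^-,L)=0$. Since also $\Ext^1_B(M^-,P)=0$, the sequence \eqref{E:syzygy} gives $M^-\perp\Delta$. Lemma \ref{L:middle}, applied to the first triangle, shows that $M^-$ is reachable. As $\Hom_\cT(M^-,\Delta[1])=0$, Theorem \ref{T:crossing}(1) applies to the second triangle, and $M$ is reachable.
\end{proof}

\begin{corollary}\label{C:bijection}
For $r\leq5$, the cluster character is a bijection from the indecomposable rigid modules of rank $r$ in $\CM(B_{k,n})$ to the cluster variables of degree $r$ in $\C[\Gr(k,n)]$. A set of cluster variables of degree at most $5$ lies in a common cluster if and only if $\Ext^1$ vanishes between any two of the corresponding modules.
\end{corollary}

\begin{proof}
Combine Theorem \ref{T:rank} with fact (4) of Section \ref{S:finite}, and recall that a rigid direct sum of reachable objects is reachable.
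\end{proof}

\subsection{Counting}

We first exhibit, in every rank, an indecomposable rigid module whose support is as large as possible.

\begin{example}\label{Ex:chain}
Let $k\geq3$ and $r\geq1$. Divide $\{1,\dots,kr\}$ into $r$ consecutive intervals of length $k$, and interchange $sk$ with $sk+1$ for $1\leq s<r$. Call the resulting $k$-subsets $S_1,\dots,S_r$. Let $V$ have basis $v_1,\dots,v_{kr}$, with $V_i=\langle v_1,\dots,v_i\rangle$. Let $t_0$ send each basis vector to the one indexed by the preceding element of the same subset, or to zero if there is none. Put $t=t_0+t_1$, where $t_1v_{sk+1}=v_{sk}$ for $1\leq s<r$ and $t_1$ kills the other basis vectors. Then $t_0t_1=t_1t_0=t_1^2=0$, so $t^m=t_0^m$ for $m\geq2$. We obtain a module $M_r\in\cC_k$ of rank $r$.

An endomorphism of $M_r$ is upper triangular. It commutes with $t^{k-1}$, so its diagonal entries at $\min S_s$ and $\max S_s$ agree. It commutes with $t$, so its diagonal entries at $sk=\min S_{s+1}$ and $sk+1=\max S_s$ agree. It therefore has a single eigenvalue on $V/tV$, and so $M_r$ is indecomposable.

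For $r\geq2$, the vectors indexed by $S_r$ span a submodule $A$ of rank $1$. The quotient $C$ is a relabelled copy of $M_{r-1}$, and is filtered by the modules of rank $1$ with supports $S_1,\dots,S_{r-1}$. By the formula of \cite[Theorem C]{ACFGS}, the module $A$ has a one dimensional space of extensions with the last of these, and no extensions with the others. Hence $\ext(C,A)\leq1$. The extension $M_r$ does not split, so Lemmas \ref{L:one} and \ref{L:middle} show by induction that $M_r$ is reachable.
\end{example}

\begin{corollary}\label{C:count}
Fix $k\geq3$ and $r\geq1$. The category $\CM(B_{k,n})$ has at least $\binom{n}{kr}$ reachable indecomposable modules of rank $r$. As $n\to\infty$, the number of its rigid modules of rank $r$ which are not reachable is $O(n^{kr-2})$.
\end{corollary}

\begin{proof}
For the first claim, transport $M_r$ to $\cC_k(S)$ for each $S\subseteq\{1,\dots,n\}$ of size $kr$.

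If a module of rank $r$ has support of size at least $kr-1$, then no entry occurs three times in its tableau. So by Theorem \ref{T:tableau}, a rigid module of rank $r$ which is not reachable lies in $\cC_k(S)$ for some $S\subseteq\{1,\dots,n\}$ with $|S|\leq kr-2$. There are $O(n^{kr-2})$ such sets. The number of rigid modules of rank $r$ in $\cC_k(S)$ depends only on $|S|$. It is finite, since by \cite{JKS} these modules correspond to rigid modules of bounded dimension over a preprojective algebra of type $A$, and rigid modules have open orbits.
\end{proof}

\subsection{Preprojective Algebras}\label{S:preprojective}

Let $\Pi$ be the preprojective algebra of a finite acyclic quiver. Let $w$ be an element of its Weyl group, and let $\mathbf{i}$ be a reduced word for $w$, of length $\ell$. Attached to these data are a Frobenius category $\mathcal{C}_w$ of $\Pi$-modules, which is stably $2$-Calabi--Yau, and a cluster tilting module $T_{\mathbf{i}}$, whose mutation class depends only on $w$ \cite{BIRS,GLS11}. The reachable modules correspond to the cluster monomials of the coordinate ring $\C[N(w)]$ of the unipotent group attached to $w$.

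By \cite[Sections 9, 10 and 13]{GLS11}, there are modules $M_1,\dots,M_\ell\in\mathcal{C}_w$ with the following properties.
\begin{enumerate}
\item We have $\End_\Pi(M_s)=\C$, and $\Hom_\Pi(M_s,M_u)=0$ for $s<u$.
\item Every $X\in\mathcal{C}_w$ has a unique filtration $0=X^0\subseteq\dots\subseteq X^\ell=X$ such that each $X^s/X^{s-1}$ is of the form $M_s^{a_s}$.
\item The modules $M_s$ and the object $T_{\mathbf{i}}[1]$ are reachable from $T_{\mathbf{i}}$.
\end{enumerate}
The vector $(a_1,\dots,a_\ell)$ is the \emph{Lusztig datum} of $X$.

\begin{theorem}\label{T:preprojective}
A rigid module $X\in\mathcal{C}_w$ whose Lusztig datum has all entries at most $2$ is reachable.
\end{theorem}

\begin{proof}
By (3), the stable category of $\mathcal{C}_w$ satisfies Setup \ref{setup}. For each $s$ there is a triangle
\[
X^{s-1}\to X^s\to M_s^{a_s}\to X^{s-1}[1],
\]
and $\Hom(X^{s-1},M_s)=0$ by (1). Descending induction with Lemma \ref{L:Mukai} shows that every $X^s$ is rigid. Ascending induction with Theorem \ref{T:crossing}(1) then shows that every $X^s$ is reachable.
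\end{proof}

\end{document}
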